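# Cauchy and reproducing kernels for nonsymmetric Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Cauchy formula of Mimachi and Noumi from type $A_{n-1}$ to the six-parameter nonsymmetric Koornwinder polynomials. We also construct a reproducing kernel in product form, whose expansion has Koornwinder polynomials in both sets of variables.

## §0: Introduction

The aim of this paper is to prove two formulas of Cauchy type for the nonsymmetric Koornwinder polynomials $E_\lambda(x)=E_\lambda(x|a,b,c,d)$, $\lambda\in\mathbb Z^n$. This family belongs to the affine root system $C^\vee C_n$, which contains those of types $B$, $C$, $D$ and $BC$. Its definition is recalled in Section 1.

Throughout, $t=r^2$ and $(z_1,\dots,z_k)_\infty=\prod_i(z_i;q)_\infty$. An exponent $\pm$ indicates a product over both signs. We put $[P]=1$ if $P$ holds and $[P]=0$ otherwise, and $|\lambda|=\sum|\lambda_j|$.

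For the nonsymmetric Macdonald polynomials $\mathcal E_\nu$ of type $A_{n-1}$, Mimachi and Noumi [MN, Theorem A] proved
$$
\mathcal E(z;\zeta):=\prod_{i,j=1}^n\frac{(q^{[i\ge j]}tz_i\zeta_j)_\infty}{(q^{[i>j]}z_i\zeta_j)_\infty}
=\sum_{\nu\in\mathbb N^n}\alpha_\nu\,\mathcal E_\nu(z|q,t)\,\mathcal E_\nu(\zeta|q^{-1},t^{-1}),\tag{0.1}
$$
where
$$
\alpha_\nu=\prod_{i=1}^n\prod_{j=1}^{\nu_i}\frac{1-q^{\nu_i-j+1}t^{l(i,j)+1}}{1-q^{\nu_i-j+1}t^{l(i,j)}}
$$
and $l(i,j)=\#\{k>i: j\le\nu_k\le\nu_i\}+\#\{k<i: j\le\nu_k+1\le\nu_i\}$.

Put $u_j=1/(ry_j)$ and $v_j=y_j/r$, and let $\kappa$ be a formal exponent with $q^\kappa=t^n$. Our first kernel is $\Omega(x;y)=\prod_{j=1}^n(\Omega_j^++\Omega_j^-)$, where
$$
\begin{aligned}
\Omega_j^+&=y_j^{-\kappa}\prod_{i=1}^n\frac{(q^{[i\ge j]}tx_iu_j,\ qtu_j/x_i)_\infty}{(q^{[i>j]}x_iu_j,\ qu_j/x_i)_\infty},\\
\Omega_j^-&=-r^{2j-2n-1}\,\frac{y_j^{\kappa+1}}{x_j}\prod_{i=1}^n\frac{(tx_iv_j,\ q^{[i\le j]}tv_j/x_i)_\infty}{(x_iv_j,\ q^{[i<j]}v_j/x_i)_\infty}
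\end{aligned}\tag{0.2}
$$
are expanded in powers of $u_j$ and $v_j$ respectively. For $\lambda\in\mathbb Z^n$, form $\tilde\lambda\in\mathbb N^n$ by listing $-1-\lambda_j$ for the negative entries from right to left, and then the nonnegative entries from left to right. For example, $(3,-1,1,-3)$ gives $(2,0,3,1)$.

**Theorem A.** *We have*
$$
\Omega(x;y)=\sum_{\lambda\in\mathbb Z^n}A_\lambda\,E_\lambda(x|a,b,c,d)\,\widehat E_\lambda(y),\qquad
A_\lambda=r^{-|\lambda|}\alpha_{\tilde\lambda}\prod_{j:\lambda_j<0}(-t^{j-n}).\tag{0.3}
$$
*Here the $\widehat E_\lambda$ are the monic formal eigenfunctions of the dual $q$-Dunkl operators with parameters $(r/a,r/b,qr/c,qr/d)$.*

(See Theorem 2.1.) Formula (0.1) is the top-degree part of one of the $2^n$ components of (0.3); see Remark 2.4.

The $\widehat E_\lambda$ are infinite series. A second kernel gives polynomials on both sides. Set
$$
\begin{aligned}
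D(y;s)&=\prod_{i<j}(sy_i/y_j,\ qsy_j/y_i,\ sy_iy_j,\ qs/y_iy_j)_\infty,\\
g(y|a,c)&=\prod_j(ay_j,\ qa/y_j,\ cy_j,\ c/y_j)_\infty,\\
R(x;y)&=\prod_{i,j}(q^{[i>j]}rx_i/y_j,\ q^{[i<j]}ry_j/x_i,\ rx_iy_j,\ qr/x_iy_j)_\infty .
\end{aligned}
$$
The kernel and the nonsymmetric Koornwinder weight are
$$
\begin{aligned}
K(x;y)&=\frac{D(x;t)\,D(y;t)\,g(x|ra,rc)\,g(y|rb,rd)}{R(x;y)},\\
\Delta(y|a,b,c,d)&=\frac{D(y;1)\prod_j(y_j^2,\ q/y_j^2)_\infty}{D(y;t)\,g(y|a,c)\,g(y|b,d)}.
\end{aligned}\tag{0.4}
$$
Let $\langle f_1,f_2\rangle$ be the integral of $f_1f_2\,\Delta(y|a,rb,c,rd)$ over the unit torus $\mathbb T^n$, with normalized Haar measure. Let $E^\circ_\lambda$ be obtained from $E_\lambda$ by inverting the variables and all six parameters.

**Theorem B.** *For generic $q,r,a,b,c,d$ of modulus less than one, $x\in\mathbb T^n$ and $\lambda\in\mathbb Z^n$,*
$$
\big\langle K(x;\cdot),\,E_\lambda(\cdot\,|a,rb,c,rd)\big\rangle=C_\lambda\,E_\lambda(x|ra,b,rc,d),\tag{0.5}
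$$
$$
C_\lambda=\frac{r^{|\lambda|}}{(q,t)_\infty^n}\prod_{i=1}^n\frac{(ac\,q^{\lambda_i^+}t^{n-i+1})_\infty}{(ac\,q^{\lambda_i^+}t^{n-i})_\infty},\tag{0.6}
$$
*where $\lambda^+$ is the decreasing rearrangement of the $|\lambda_j|$. As power series in $q,r,a,b,c,d$,*
$$
K(x;y)=\sum_{\lambda\in\mathbb Z^n}\frac{C_\lambda}{N_\lambda}\,E_\lambda(x|ra,b,rc,d)\,E^\circ_\lambda(y|a,rb,c,rd),\tag{0.7}
$$
*where $N_\lambda=\langle E_\lambda,E_\lambda^\circ\rangle$ is the quadratic norm at $(a,rb,c,rd)$.*

The norms $N_\lambda$ are known in product form [St]; we shall not need their values.

Formula (0.1) has been extended within type $A$ by Concha and Lapointe [CL]. Its case $t=0$ has a representation-theoretic interpretation [FMO], and its case $q=t=0$ extends to staircase shapes [FKM]. For the other classical types, Fu and Lascoux [FL] found nonsymmetric kernels for key polynomials, without the parameters $q,t$.

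For *symmetric* Koornwinder polynomials, kernel functions were given by Mimachi [Mi] and by Komori, Noumi and Shiraishi [KNS], and a Cauchy identity with formal series on one side by Rains [R1]. The symmetric counterpart of Theorem B, including the shift of parameters by $t^{1/2}$, is also due to Rains [R2], [R3]. It is built on Gustafson's integral [G], and in one variable goes back to Nassrallah and Rahman [NR].

To our knowledge, Theorems A and B are the first such nonsymmetric product formulas that keep all six parameters. We do not treat the exceptional root systems, and we do not assert pointwise convergence of (0.7).

In Section 1 we show that the leading term of $E_\lambda$, for a suitable filtration, is $\mathcal E_{\tilde\lambda}$. Theorem A is proved in Section 2, with (0.1) as an input. Theorem B is proved in Sections 3 and 4, independently of (0.1). For both kernels we use the method of [MN, Lemma 2.4], splitting off an invariant factor and checking one Hecke generator at a time.

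## §1: Nonsymmetric Koornwinder polynomials

Let $\mathbb K=\mathbb Q(q,r,a,b,c,d)$ and $V=\mathbb K[x_1^{\pm1},\dots,x_n^{\pm1}]$. For $0<i<n$ let $s_i$ exchange $x_i$ and $x_{i+1}$. Let $s_n$ send $x_n$ to $1/x_n$, and let $s_0$ send $x_1$ to $q/x_1$. Write $W=\langle s_1,\dots,s_n\rangle$. Noumi's operators [N] are $T_i=t_i+\varphi_i(s_i-1)$, where
$$
\begin{aligned}
t_i&=t, &\varphi_i&=\frac{1-tx_i/x_{i+1}}{1-x_i/x_{i+1}}\quad(0<i<n),\\
t_n&=-ab, &\varphi_n&=\frac{(1-ax_n)(1-bx_n)}{1-x_n^2},\\
t_0&=-cd/q, &\varphi_0&=\frac{(1-c/x_1)(1-d/x_1)}{1-q/x_1^2}.
\end{aligned}
$$
They satisfy $(T_i-t_i)(T_i+1)=0$, and $T_i$ commutes with multiplication by $s_i$-invariant functions. The $q$-Dunkl operators are
$$
Y_i=t^{i-n}\,T_i\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{i-1}^{-1}.\tag{1.1}
$$
The *dual* operator $Y_i^\circ$ is the same product in reverse order.

Let $\le$ be the order on $\mathbb Z^n$ generated by $\epsilon_i-\epsilon_{i+1}$ and $\epsilon_n$. Write $\mu\preceq\lambda$ if $\mu^+<\lambda^+$, or if $\mu^+=\lambda^+$ and $\mu\le\lambda$. We use the following result ([N], [Sa], [St, §4]; [NS] for $n=1$). The $Y_i$ commute, and $V$ has a unique basis with
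$$
E_\lambda=x^\lambda+\sum_{\mu\prec\lambda}c_{\lambda\mu}x^\mu,\qquad Y_iE_\lambda=\gamma_i(\lambda)E_\lambda .\tag{1.2}
$$
Here
$$
\gamma_i(\lambda)=q^{\lambda_i}\,t^{\rho_i(\lambda)}\,(abcd/q)^{[\lambda_i\ge0]},\tag{1.3}
$$
with integers $\rho_i(\lambda)$ depending only on $\lambda$. In particular $\gamma(\lambda)$ determines $\lambda$. Inverting the variables and parameters takes $T_i$ to $T_i^{-1}$, hence $Y_i$ to $(Y_i^\circ)^{-1}$. Therefore $Y_i^\circ E_\lambda^\circ=\gamma_i(\lambda)E^\circ_\lambda$.

Put $U_n=T_nx_n$ and $U_0=x_1^{-1}T_0$, where the variables act by multiplication. Since $T_ix_iT_i=tx_{i+1}$ for $0<i<n$,
$$
Y_i=t^{i-1}\,T_i\cdots T_{n-1}\,U_n\,T_{n-1}^{-1}\cdots T_1^{-1}\,U_0\,T_1^{-1}\cdots T_{i-1}^{-1}.\tag{1.4}
$$
Likewise $Y_i^\circ$ is the reverse of (1.4), with $U_n^\circ=x_nT_n$ and $U_0^\circ=T_0x_1^{-1}$ in place of $U_n,U_0$.

For type $A$, let $\mathcal T_p$ be $T_p$ in variables $z_1,\dots,z_n$, and put
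$$
\omega f=f(qz_n,z_1,\dots,z_{n-1}),\qquad
\mathcal Y_p=t^{p-1}\mathcal T_p\cdots\mathcal T_{n-1}\,\omega\,\mathcal T_1^{-1}\cdots\mathcal T_{p-1}^{-1}.
$$
The $\mathcal E_\nu$ form a homogeneous basis of $\mathbb K[z]$, and $z^\nu$ has coefficient one in $\mathcal E_\nu$. The operator $\mathcal Y_p$ acts on $\mathcal E_\nu$ by $q^{\nu_p}$ times a power of $t$ [MN, §1].

The *sign vector* $\varepsilon$ of $\lambda$ has $\varepsilon_j=+$ if $\lambda_j\ge0$, and $\varepsilon_j=-$ otherwise. Define
$$
\deg x^\lambda=|\tilde\lambda|=\sum_j\big(|\lambda_j+\tfrac12|-\tfrac12\big),\qquad h(\varepsilon)=\sum_{\varepsilon_j=-}j .
$$
The *level* of $x^\lambda$, or of $\lambda$, is the pair $(|\tilde\lambda|,h(\varepsilon))$, ordered lexicographically.

Given $\varepsilon$, let $z_1,\dots,z_n$ be the $q/x_j$ with $\varepsilon_j=-$ in decreasing order of $j$, followed by the $x_j$ with $\varepsilon_j=+$ in increasing order. Let $p(j)$ be the position belonging to $j$. For $f\in\mathbb K[z]$ put $f_\varepsilon=f(z)\prod_{\varepsilon_j=-}x_j^{-1}$. Then
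$$
(z^{\tilde\lambda})_\varepsilon=q^{k(\lambda)}x^\lambda,\qquad k(\lambda)=\sum_{\lambda_j<0}(-1-\lambda_j).
$$

**Proposition 1.1.** *If $\lambda$ has sign vector $\varepsilon$, then $E_\lambda=q^{-k(\lambda)}(\mathcal E_{\tilde\lambda})_\varepsilon+(\text{monomials of lower level})$.*

*Proof.* We first compute the factors of (1.4) modulo terms of lower degree. If $0<i<n$ and $\varepsilon_i=\varepsilon_{i+1}$, then $T_if_\varepsilon=(\mathcal T_pf)_\varepsilon$ with $\{p,p+1\}=\{p(i),p(i+1)\}$. For $k>l$,
$$
T_i(x_i^kx_{i+1}^l)=x_i^lx_{i+1}^k+(1-t)\sum_{l<m<k}x_i^mx_{i+1}^{k+l-m},\tag{1.5}
$$
and if $k\ge0>l$ the terms of the sum have lower degree. For $m\ge0$, modulo the powers $x^j$ with $-m\le j<m$, we have
$$
\begin{aligned}
U_nx^m&\equiv x^{-1-m}-(a+b)x^m, &U_nx^{-1-m}&\equiv-ab\,x^m,\\
U_0x^m&\equiv-cd\,q^{m-1}x^{-1-m}, &U_0x^{-1-m}&\equiv q^{-1-m}x^m-\tfrac{c+d}{q}x^{-1-m}.
\end{aligned}\tag{1.6}
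$$
Together with the quadratic relation, these give the following, where only the signs involved are displayed:
$$
\begin{aligned}
T_if_{+-}&\equiv f_{-+}, &T_if_{-+}&\equiv tf_{+-}+(t-1)f_{-+},\\
T_i^{-1}f_{-+}&\equiv f_{+-}, &T_i^{-1}f_{+-}&\equiv t^{-1}f_{-+}+(t^{-1}-1)f_{+-},\\
U_0f_+&\equiv-\tfrac{cd}{q}f_-, &U_0f_-&\equiv q^{-1}f_+-\tfrac{c+d}{q}f_-,\\
U_nf_-&\equiv-ab\,(\omega f)_+, &U_nf_+&\equiv(\omega^{-1}f)_--(a+b)f_+ .
\end{aligned}\tag{1.7}
$$

In each formula, the first term moves the sign vector by the corresponding transposition or sign change. The composite of these moves along (1.4) is the identity. At each stage, write the current sign vector as the image of a vector $\eta$ under the moves met so far. Initially $\eta=\varepsilon$, and first terms do not change $\eta$. Reading (1.4) from the right, second terms change $\eta$ as follows.

| factor | change of $\eta$ |
|---|---|
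| $T^{-1}$ before $U_0$ | $(\eta_j,\eta_i):(+,-)\to(-,+)$, with $j<i$ |
| $U_0$ | $\eta_i:-\to+$ |
| $T^{-1}$ after $U_0$ | $(\eta_i,\eta_j):(-,-)\to(+,+)$ |
| $U_n$ | $\eta_i:-\to+$ |
| $T$ after $U_n$ | $(\eta_i,\eta_j):(+,-)\to(-,+)$, with $j>i$ |

Each change lowers $h(\eta)$. So modulo lower level only the first terms contribute.

Let $p=p(i)$, and let $m$ be the number of minus signs in $\varepsilon$. Suppose $\varepsilon_i=+$. The five groups of factors in the table contribute, in this order,
$$
\mathcal T_{m+1}^{-1}\cdots\mathcal T_{p-1}^{-1},\quad -\tfrac{cd}q,\quad \mathcal T_1^{-1}\cdots\mathcal T_m^{-1},\quad -ab\,\omega,\quad t^{p-i}\,\mathcal T_p\cdots\mathcal T_{n-1}.
$$
If $\varepsilon_i=-$, they contribute
$$
t^{m+1-p-i}\,\mathcal T_{m-1}^{-1}\cdots\mathcal T_p^{-1},\quad q^{-1},\quad t^{1-m}\,\mathcal T_{n-1}^{-1}\cdots\mathcal T_m^{-1},\quad\omega^{-1},\quad\mathcal T_{p-1}\cdots\mathcal T_1 .
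$$
Hence, for homogeneous $f$ and modulo lower level, $Y_if_\varepsilon$ equals $\frac{abcd}{q}(\mathcal Y_pf)_\varepsilon$ in the first case and $q^{-1}(\mathcal Y_p^{-1}f)_\varepsilon$ in the second.

The $Y_i$ are therefore triangular in the basis $(\mathcal E_{\tilde\lambda})_\varepsilon$. Their diagonal entries are $q^{\lambda_i}(abcd/q)^{[\lambda_i\ge0]}$ times powers of $t$, and these tuples are distinct. So each basis vector is the leading term of a joint eigenvector, which by (1.3) is a multiple of $E_\lambda$. The coefficient of $x^\lambda$ fixes the multiple. ∎

## §2: Cauchy formula of type $C^\vee C_n$

For $\lambda$ with sign vector $\varepsilon$, put $e_\lambda=\prod_jy_j^{-\lambda_j-\varepsilon_j\kappa}$, and call $|\tilde\lambda|$ its *order*. Let $\widehat V$ be the space of all formal series $\sum c_\lambda e_\lambda$, with the topology given by the order. It has $2^n$ components, indexed by $\varepsilon$.

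The reflections act on $\widehat V[y_1^{\pm1},\dots,y_n^{\pm1}]$, with $s_0y_1^{\pm\kappa}=t^{\pm n}y_1^{\mp\kappa}$. On each component the denominator of $\varphi_i$ is invertible, except when $0<i<n$ and $\varepsilon_i=\varepsilon_{i+1}$. In that case it divides $(s_i-1)f$. Thus the $T_i$ act on this space, and they lower the order by a bounded amount.

In this section, operators in $x$ have parameters $(a,b,c,d)$, and operators in $y$ have parameters $(r/a,r/b,qr/c,qr/d)$.

**Theorem 2.1.** *For each $\lambda\in\mathbb Z^n$ there is a unique $\widehat E_\lambda\in\widehat V$ in which $e_\lambda$ has coefficient one and which satisfies*
$$
Y^\circ_{i,y}\widehat E_\lambda=\frac{qt}{abcd}\,\gamma_i(\lambda)\,\widehat E_\lambda\qquad(i=1,\dots,n).\tag{2.1}
$$
*These series form a topological basis of $\widehat V$, and (0.3) holds.*

**Proposition 2.2.** *We have $Y_{i,x}\Omega=\frac{abcd}{qt}\,Y^\circ_{i,y}\Omega$ for $i=1,\dots,n$.*

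Since operators in $x$ commute with operators in $y$, this follows from (1.4) and the next lemma.

**Lemma 2.3.**

1. $T_{i,x}\Omega=T_{i,y}\Omega$ *for* $0<i<n$.
2. $U_{n,x}\Omega=\frac{ab}{r}\,U^\circ_{n,y}\Omega$.
3. $U_{0,x}\Omega=\frac{cd}{qr}\,U^\circ_{0,y}\Omega$.

*Proof.* Put $\Phi(u)=\prod_i(qtux_i^{\pm})_\infty/(ux_i^{\pm})_\infty$. Comparing with (0.2) factor by factor gives $\Omega=S\psi$, where
$$
\begin{aligned}
S&=\prod_j\big(y_j^{-\kappa-n}\Phi(u_j)+y_j^{\kappa+n}\Phi(v_j)\big),\\
\psi&=\prod_{i,j}\Big(y_j-\frac1{rx_i}\Big)\prod_{i<j}\Big(1-\frac{rx_i}{y_j}\Big)\prod_{i>j}\Big(1-\frac{x_i}{ry_j}\Big).
\end{aligned}
$$
The series $S$ is $W$-invariant in $x$ and in $y$ separately. In each case we may discard factors that are invariant under both $s_{i,x}$ and $s_{i,y}$.

(1) What remains of $\psi$ is
$$
(y_{i+1}-rx_i)(y_i-x_{i+1}/r)=x_ix_{i+1}+y_iy_{i+1}-r^{-1}(tx_iy_i+x_{i+1}y_{i+1}).
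$$
The first two terms are invariant. Both $T_{i,x}$ and $T_{i,y}$ send $tx_iy_i+x_{i+1}y_{i+1}$ to $t(x_iy_{i+1}+x_{i+1}y_i)+(t-1)x_{i+1}y_{i+1}$.

(2) What remains is $y_n-1/(rx_n)$. Indeed, the other factors involving $x_n$ or $y_n$ pair off into $y_j(1-x_n^{\pm}/ry_j)$ for $j<n$, and $y_n+y_n^{-1}-rx_i-(rx_i)^{-1}$ for $i<n$. Use $T_n1=-ab$ and $T_nx_n=x_n^{-1}-a-b$. Both operators in (2) then give
$$
y_n/x_n-(a+b)y_n+ab/r .
$$

(3) For $j>1$, the series $\Omega_j^\pm$ are invariant under $x_1\mapsto q/x_1$. So is
$$
\Psi(u)=\frac{(qtux_1,\ q^2tu/x_1)_\infty}{(ux_1,\ qu/x_1)_\infty}\prod_{i>1}\frac{(qtux_i^\pm)_\infty}{(qux_i^\pm)_\infty}.
$$
From (0.2) and $q^\kappa=r^{2n}$ we obtain
$$
\Omega_1^++\Omega_1^-=\Big(y_1-\frac{qr}{x_1}\Big)\Big\{y_1^{-\kappa-1}\Psi(u_1)+(y_1/q)^{\kappa+1}\Psi(v_1/q)\Big\}.
$$
The map $y_1\mapsto q/y_1$ exchanges the two terms in braces, so only $y_1-qr/x_1$ remains. Use $T_01=-cd/q$ and $T_0x_1^{-1}=(x_1-c-d)/q$. Both operators in (3) then give
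$$
-r+\big(r(c+d)-cd\,y_1/q\big)/x_1 .\qquad∎
$$

*Proof of Theorem 2.1.* The coefficient of each $e_\mu$ in $\Omega$ lies in $V$. So we may write $\Omega=\sum_\lambda E_\lambda(x)F_\lambda(y)$ with $F_\lambda\in\widehat V$. By Proposition 2.2, $F_\lambda$ satisfies (2.1).

Consider the component $\Omega^\varepsilon=\prod_j\Omega_j^{\varepsilon_j}$. In (0.2), each $u_j$ or $v_j$ is accompanied by exactly one $x_i^{\pm1}$. A term of order $N$ thus contains a monomial
$$
\prod_{\varepsilon_j=-}x_j^{-1}\prod_ix_i^{k_i-l_i},\qquad k_i,l_i\ge0,\quad\sum_i(k_i+l_i)=N.
$$
Its degree is at most $N$. Equality holds exactly when $l_i=0$ for $\varepsilon_i=+$ and $k_i=0$ for $\varepsilon_i=-$. The terms with equality are therefore obtained by keeping only those factors of (0.2) that contain $x_i^{\varepsilon_i}$.

Put $\zeta_{p(j)}=u_j$ if $\varepsilon_j=+$, and $\zeta_{p(j)}=v_j/q$ if $\varepsilon_j=-$. In each of the four cases for $(\varepsilon_i,\varepsilon_j)$, the factor kept is
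$$
\frac{(q^{[p(i)\ge p(j)]}tz_{p(i)}\zeta_{p(j)})_\infty}{(q^{[p(i)>p(j)]}z_{p(i)}\zeta_{p(j)})_\infty}.
$$
By (0.1), the terms with equality add up to
$$
\beta_\varepsilon\sum_{\nu}\alpha_\nu\,(\mathcal E_\nu)_\varepsilon\;\mathcal E_\nu(\zeta|q^{-1},t^{-1}),\qquad
\beta_\varepsilon=\prod_{\varepsilon_j=+}y_j^{-\kappa}\prod_{\varepsilon_j=-}(-r^{2j-2n-1}y_j^{\kappa+1}).
$$

Now let $\lambda$ have sign vector $\varepsilon$. By Proposition 1.1, $F_\lambda$ has no terms of order less than $|\tilde\lambda|$. Its part of order $|\tilde\lambda|$ is
$$
q^{k(\lambda)}\alpha_{\tilde\lambda}\,\beta_\varepsilon\,\mathcal E_{\tilde\lambda}(\zeta|q^{-1},t^{-1})+\big(\text{terms in components }\varepsilon'\text{ with }h(\varepsilon')>h(\varepsilon)\big).\tag{2.2}
$$
The coefficient of $e_\lambda$ in (2.2) is
$$
\alpha_{\tilde\lambda}\,r^{-|\tilde\lambda|}\prod_{\lambda_j<0}(-r^{2j-2n-1})=A_\lambda\ne0 .
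$$
Hence $\widehat E_\lambda=F_\lambda/A_\lambda$ satisfies (2.1) and (0.3).

By (2.2), the matrix expressing the $F_\lambda$ in the $e_\mu$ is block triangular, with finite invertible diagonal blocks. So the $F_\lambda$ form a topological basis. Uniqueness follows by expanding any solution of (2.1) in this basis, since the operators are continuous and the $\gamma(\lambda)$ are distinct. ∎

**Remark 2.4.** Take the component $\varepsilon=(+,\dots,+)$ of (0.3) and remove the factor $\prod y_j^{-\kappa}$. Replace $(x,u)$ by $(x/\delta,\delta u)$ and let $\delta\to0$. The left side tends to $\mathcal E(x;u)$. By Proposition 1.1 and (2.2), the term indexed by $\lambda$ tends to the corresponding term of (0.1) if $\lambda\in\mathbb N^n$, and to zero otherwise.

## §3: Diagonalization of the kernel $K$

From now on, unprimed objects have parameters $(a,rb,c,rd)$ and variables $y$. Primed objects have parameters $(ra,b,rc,d)$ and variables $x$. The two sets have the same $t_0,\dots,t_n$ and the same $\gamma(\lambda)$. Define $Jf(x)=\langle K(x;\cdot),f\rangle$, that is,
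$$
Jf(x)=D(x;t)\,g(x|ra,rc)\int_{\mathbb T^n}\frac{D(y;1)\prod_j(y_j^2,q/y_j^2)_\infty}{g(y|a,c)\,R(x;y)}\,f(y)\prod_j\frac{dy_j}{2\pi\sqrt{-1}\,y_j}.\tag{3.1}
$$
The operator $J=J_{a,c}^{(n)}$ does not depend on $b,d$. For $x\in\mathbb T^n$, the value $Jf(x)$ is holomorphic in the parameters on the unit polydisc.

**Proposition 3.1.** *The operator $J$ maps Laurent polynomials to Laurent polynomials. Moreover $JT_i=T_i'J$ for $0\le i\le n$, and $JE_\lambda=C_\lambda E'_\lambda$ for some constants $C_\lambda$.*

The constants will be shown to equal (0.6) in Section 4.

**Lemma 3.2.** *We have $T'_{i,x}K=T_{i,y}K$ for $0\le i\le n$.*

*Proof.* In each case $K=\phi_iS_i$, where $S_i$ is invariant under both $s_{i,x}$ and $s_{i,y}$. We write $\phi_i$ as a sum of two terms. On the first, both operators act by $t_i$. On the second, both act by $-1$.

For $i=n$, dropping subscripts, we can take $\phi_n=(1-rax)(1-rby)(1-r/xy)$. Then
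$$
(1-rab)\phi_n=(1-rax^\pm)(1-rby^\pm)-r\,\frac{(1-rax)(1-bx)}{x}\cdot\frac{(1-ay)(1-rby)}{y}.
$$
The first term is invariant. The two fractions are $(T'_n-t_n)x$ and $(T_n-t_n)y$, so they have eigenvalue $-1$.

For $i=0$ we can take $\phi_0=(1-rc/x_1)(1-rd/y_1)(1-rx_1y_1/q)$. In the variables $q^{1/2}/x_1$ and $q^{1/2}/y_1$ this is the previous case, with $(a,b)$ replaced by $(q^{-1/2}c,q^{-1/2}d)$.

For $0<i<n$, write $1,2$ for $i,i+1$. We can take
$$
\phi_i=(x_2-tx_1)(y_2-ty_1)(y_1-rx_2)(x_1-ry_2).
$$
Since $t=r^2$,
$$
(y_1-rx_2)(x_1-ry_2)=\frac{(x_1-tx_2)(y_1-ty_2)}{1+t}+\Big\{\frac{t(x_1+x_2)(y_1+y_2)}{1+t}-rx_1x_2-ry_1y_2\Big\}.
$$
After multiplication by $(x_2-tx_1)(y_2-ty_1)$, the first term becomes invariant. The term in braces is invariant already, and $x_2-tx_1=(T'_i-t)x_1$ has eigenvalue $-1$, as does $y_2-ty_1$. ∎

*Proof of Proposition 3.1.* Suppose first that the parameters are generic and $|c|,|d|<|q|^{1/2}$. For $|q|^{1/2}\le\varrho\le1$, let $\mathbb T_\varrho$ be the torus on which all coordinates have modulus $\varrho$. The weights $\Delta,\Delta'$ are holomorphic near $\mathbb T_\varrho$, and $K$ is holomorphic near $\mathbb T_\varrho\times\mathbb T_\varrho$. Hence, for Laurent polynomials $f_1,f_2$, the integral
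$$
M(f_1,f_2)=\iint_{\mathbb T_\varrho\times\mathbb T_\varrho}K(x;y)f_1(x)f_2(y)\,\Delta'(x)\Delta(y)
$$
with respect to Haar measure is independent of $\varrho$. It equals $\langle f_1,Jf_2\rangle'$.

Fix $i$. Take $\varrho=1$ if $i>0$, and $\varrho=|q|^{1/2}$ if $i=0$. Then $s_i$ preserves $\mathbb T_\varrho$ and its measure. By (0.4), $\varphi_i\Delta$ is $s_i$-invariant and holomorphic near $\mathbb T_\varrho$. So $T_i=\varphi_is_i+(t_i-\varphi_i)$ is symmetric for the weight $\Delta$, on functions holomorphic near $\mathbb T_\varrho$. The same holds for $T_i'$ and $\Delta'$.

This has two consequences. First, $Y_i^\circ$ is the transpose of $Y_i$, so
$$
\langle E_\lambda,E_\mu^\circ\rangle=\langle E'_\lambda,E'^{\circ}_\mu\rangle'=0\qquad(\lambda\ne\mu).\tag{3.2}
$$
Second, Lemma 3.2 gives $M(T_i'f_1,f_2)=M(f_1,T_if_2)$. Therefore $M(Y_i'^{\circ}f_1,f_2)=M(f_1,Y_if_2)$, and $\langle E'^{\circ}_\mu,JE_\lambda\rangle'=0$ for $\mu\ne\lambda$.

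A continuous function $F$ on $\mathbb T^n$ that is orthogonal to all $E'^\circ_\mu$ must vanish, because all Fourier coefficients of $F\Delta'$ vanish. By (3.2), this shows that $\langle E'_\lambda,E'^\circ_\lambda\rangle'\ne0$. It then shows that $JE_\lambda$ is a multiple of $E'_\lambda$, and that $JT_i=T_i'J$.

By (1.2), the Fourier coefficients of $Jy^\lambda$ vanish outside $\{\mu:\mu\preceq\lambda\}$, and $C_\lambda$ is the coefficient of $x^\lambda$. These coefficients are holomorphic in the parameters. The assertions therefore extend to the whole range by analytic continuation. ∎

## §4: Proof of Theorem B

We determine the constants $C_\lambda=C^{(n)}_\lambda(a,c)$ of Proposition 3.1 by induction, and then derive (0.7). For a partition $\lambda$, let $V_{<\lambda}$ be the span of the monomials with exponent $\mu$ satisfying $\mu^+<\lambda$.

**Lemma 4.1.** *If $\mu^+=\lambda$, then $Jy^\mu\equiv C_\lambda x^\mu$ modulo $V_{<\lambda}$. In particular $C_\mu=C_\lambda$.*

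*Proof.* The weight $-\lambda$ is the lowest in its orbit, so $Jy^{-\lambda}\equiv C_{-\lambda}x^{-\lambda}$. The space $V_{<\lambda}$ is stable under $J$ and under $T_i^{\pm1}$ for $1\le i\le n$. If $s_i\mu<\mu$, then (1.5) and (1.6) give $T_iy^\mu\equiv y^{s_i\mu}$ and $T_i'x^\mu\equiv x^{s_i\mu}$. Applying $JT_i^{-1}=T_i'^{-1}J$ repeatedly, we get $Jy^\mu\equiv C_{-\lambda}x^\mu$ for all $\mu\in W\lambda$. ∎

**Lemma 4.2.** *For a Laurent polynomial $f$,*
$$
(J^{(n)}_{a,c}f)(rc,x_2,\dots,x_n)=\frac{(act)_\infty}{(q,t,ac)_\infty}\,\big(J^{(n-1)}_{a,tc}f(c,\cdot)\big)(x_2,\dots,x_n),\tag{4.1}
$$
*where $J^{(0)}$ is the identity.*

*Proof.* By analytic continuation we may assume $|q|^{1/2}<|c|<1$. Keep $x_j$ and $y_j$ on the unit circle for $j>1$. Decrease $|x_1|$ from $1$ towards $|rc|$, and take for $y_1$ in (3.1) a circle with
$$
\max(|c|,|rx_1|)<|y_1|\le1,\qquad |y_1|<|x_1/r| .
$$
No pole meets the contour, so this continues $Jf$ analytically.

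When $x_1$ is near $rc$, shrink the circle to a radius slightly below $|c|$. Only the simple pole $y_1=c$ is crossed. The integral over the smaller circle is holomorphic at $x_1=rc$, where the prefactor $g(x|ra,rc)$ vanishes. Thus only the residue contributes.

In the residue, the factor $(rc/x_1)_\infty$ of $g(x|ra,rc)$ cancels against the same factor of $R$. At $x_1=rc$ and $y_1=c$, the remaining factors that involve only the index $1$ give
$$
\frac{(act,\ qa/c,\ c^2t)_\infty\,(c^2,\ q/c^2)_\infty}{(ac,\ qa/c,\ c^2,\ q)_\infty\,(t,\ c^2t,\ q/c^2)_\infty}=\frac{(act)_\infty}{(q,t,ac)_\infty}.
$$
The factors that couple the index $1$ with an index $j>1$ give
$$
\frac{(rtc\,x_j^\pm,\ qr\,x_j^\pm/c)_\infty}{(rc\,x_j^\pm,\ qr\,x_j^\pm/c)_\infty}\cdot\frac{(c\,y_j^\pm,\ q\,y_j^\pm/c)_\infty}{(tc\,y_j^\pm,\ q\,y_j^\pm/c)_\infty}.
$$
These replace $c$ by $tc$ in the factors $g$ of (3.1). ∎

*Proof of (0.5) and (0.6).* By Lemma 4.1 it suffices to treat partitions $\lambda$.

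Suppose $\lambda_n=0$, and apply (4.1) to $f=y_2^{\lambda_1}\cdots y_n^{\lambda_{n-1}}$. A monomial $x_1^kx_2^{\lambda_1}\cdots x_n^{\lambda_{n-1}}$ with $k\ne0$ cannot occur in $J^{(n)}f$, since $\mu^+\le\lambda$ implies $|\mu|\le|\lambda|$. Hence
$$
C^{(n)}_{\lambda}(a,c)=\frac{(act)_\infty}{(q,t,ac)_\infty}\,C^{(n-1)}_{(\lambda_1,\dots,\lambda_{n-1})}(a,tc).\tag{4.2}
$$

Next, (3.1) gives directly
$$
J_{a,c}\Big(\prod_j(1-cy_j^\pm)\,f\Big)=\prod_j(1-rcx_j^\pm)\;J_{a,qc}f .
$$
Take $f=y^\lambda$ for any partition $\lambda$, and compare the coefficients of $x^{\lambda+(1^n)}$ using Lemma 4.1. We obtain
$$
C^{(n)}_{\lambda+(1^n)}(a,c)=r^n\,C^{(n)}_\lambda(a,qc).\tag{4.3}
$$
Relations (4.2) and (4.3), with $C^{(0)}=1$, determine all the constants. The product (0.6) satisfies both relations. ∎

*Proof of (0.7).* Let $\Lambda=\mathbb Q[[q,r,a,b,c,d]]$, with maximal ideal $\mathfrak m$. The Taylor coefficients of $\Delta$ and $K$ in the parameters are Laurent polynomials, and
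$$
\Delta\equiv\prod_{i<j}(1-y_i/y_j)(1-y_iy_j)\prod_j(1-y_j^2)\pmod{\mathfrak m}.
$$
So every finite principal submatrix of $\big(\langle y^\mu,y^{-\nu}\rangle\big)$ is unitriangular modulo $\mathfrak m$ for the order $\le$. Its determinant is therefore a unit of $\Lambda$.

By (3.2), $E_\lambda$ is orthogonal to $y^{-\nu}$ and $E^\circ_\lambda$ is orthogonal to $y^\nu$, for all $\nu\prec\lambda$. Cramer's rule shows that both have coefficients in $\Lambda$. It also shows that $N_\lambda$ is a quotient of two such determinants, hence a unit. The same applies to the primed polynomials.

The $E^\circ_\lambda$ thus form a $\Lambda$-basis of $\Lambda[y_1^{\pm1},\dots,y_n^{\pm1}]$. Consequently $K$ has an $\mathfrak m$-adically convergent expansion $\sum_\lambda G_\lambda(x)E^\circ_\lambda(y)$. Pairing with $E_\lambda$ and using (0.5) gives $N_\lambda G_\lambda=C_\lambda E'_\lambda$. This proves (0.7), and with it Theorem B. ∎
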